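\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hW}{\widehat{W}^{\phi}_{n,m}}
\newcommand{\hF}{\widehat{F}_{s,N}}
\newcommand{\hG}{\widehat{G}_{s,n}}
\newcommand{\hH}{\widehat{H}_{s,m}}

\newtheorem{hyp}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Concentration of Two-Sample Rank Processes\\ without Linearization}
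\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many summaries of the empirical ROC curve used in bipartite ranking are two-sample linear rank statistics. Cl\'emen\c{c}on, Limnios and Vayatis proved that these statistics concentrate uniformly over a VC class of scoring functions, by means of H\'ajek projections and inequalities for degenerate $U$-processes. We give a proof of less than one page. A deterministic inequality bounds the rank process by two Kolmogorov distances, and the classical VC inequality for i.i.d.\ samples does the rest. The score-generating function need only be Lipschitz, no densities are required, and the bound holds without an upper limit on the deviation. As in the original proof, the VC dimension is that of the level sets of the scoring functions. We show that the statement is false if subgraphs are used instead, and that it is restored for bounded classes, with one further, unavoidable, parameter in the constants.
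\end{abstract}

\section{Introduction}

In bipartite ranking, one observes a `positive' sample $\bX_1,\ldots,\bX_n$ and a `negative' sample $\bY_1,\ldots,\bY_m$, and looks for a scoring function $s$ that places positive instances above negative ones. The quality of $s$ is described by its ROC curve, and learning methods usually maximize a scalar summary of the empirical curve, such as the AUC \cite{CLV08} or the local AUC \cite{CV07}. It was observed in \cite{CV08,CLV21} that many such summaries are \textit{two-sample linear rank statistics}: they add up a nondecreasing function $\phi$ of the normalized ranks of the positive scores in the pooled sample. Guarantees for their maximizers require a deviation bound that is uniform over a class $\cS_0$ of scoring functions. The obstacle is that every rank depends on all the observations.

The main result of Cl\'emen\c{c}on, Limnios and Vayatis \cite[Theorem 5]{CLV21} is such a bound. With the notation of Section~\ref{sec:prelim}, let $\phi$ be nondecreasing and of class $\mathcal{C}^2$, let the scores have densities bounded in the Sobolev space $\mathcal{W}^{2,\infty}$, and let $\cS_0$ have VC dimension $\V$. Then there are constants $C_1,C_2\geq 24$, depending on $\phi$ and $\V$, such that for all $C_4\geq C_1$,
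\begin{equation}\label{eq:target}
\PP\left\{\sup_{s\in\cS_0}\left|\frac1n\hW(s)-W_\phi(s)\right|>t\right\}\leq C_2e^{-pC_3Nt^2},
\qquad C_3=\frac{\log(1+C_4/(4C_2))}{C_2C_4},
\end{equation}
whenever $C_1/\sqrt{pN}\leq t\leq C_4\min(p,1-p)$. The proof expands $\phi$ to second order and applies H\'ajek's projection to the linear term. It then controls several empirical processes, a degenerate one-sample $U$-process and a degenerate two-sample $U$-process, the last by a chaining argument developed for the purpose. The later work \cite{CLV25} builds on this analysis, and we know of no other proof of \eqref{eq:target}.

In the present paper, we show that \eqref{eq:target} follows from two observations. A normalized rank is a value of the empirical distribution function of the pooled scores, so replacing it by its population value costs one Kolmogorov distance. What is left is the empirical mean of a monotone function of the score, whose error is at most another Kolmogorov distance. Both steps hold for every realization of the data, so the dependence among the ranks plays no role. The only probabilistic input is the VC inequality for i.i.d.\ samples. The proof in \cite{CLV21} also invokes it, for the same two distances, but only to bound the Taylor remainder.

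The ingredients are classical. Writing a rank statistic as an integral of one empirical distribution function against another, and perturbing each in turn, goes back to Chernoff and Savage \cite{CS58}. The closest arguments in learning theory that we know are those of Cl\'emen\c{c}on and Vayatis \cite[Section 2.2]{CV07}, for a criterion involving one empirical quantile, and of Narasimhan and Agarwal \cite[Section 7]{NA17}, for the partial AUC. Both reduce the problem to a VC bound for thresholded scores. For functionals of a single distribution, Lipschitz continuity in the Kolmogorov or Wasserstein distance is used in the same spirit in \cite{MPPP21,LHLA22}. Our contribution is to note that this route gives the whole of \eqref{eq:target}, including its dependence on $p$, and to determine which notion of VC class the statement needs.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. The deterministic inequality and the concentration theorem are stated in Section~\ref{sec:conc}, where the assumptions are also discussed, and Section~\ref{sec:max} applies them to empirical maximizers. Proofs are given in the Appendix. The proof of \eqref{eq:target} consists of Appendices~\ref{pf:det} and~\ref{pf:main} alone.

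\section{Motivation and Preliminaries}\label{sec:prelim}

We recall the ranking criteria under study, then the two usual ways of defining a VC class of functions. Throughout, $\I\{\cdot\}$ denotes an indicator function, and a distribution on $\R$ is identified with its distribution function. As in \cite{CLV21}, all suprema are assumed to be measurable.

\subsection{Rank Statistics as Ranking Criteria}

Let $p\in(0,1)$, $N\geq 1/p$, $n=\lfloor pN\rfloor$ and $m=N-n$. The samples $\bX_1,\ldots,\bX_n$ and $\bY_1,\ldots,\bY_m$ are independent and i.i.d., with respective distributions $G$ and $H$ on a measurable space $\Z$. A \textit{scoring function} is a measurable map $s:\Z\to\R$. (Allowing the value $+\infty$, as \cite{CLV21} does, changes nothing below.) Let $G_s$ and $H_s$ be the distributions of $s(\bX_1)$ and $s(\bY_1)$, let $\hG$ and $\hH$ be their empirical versions, and set
\[
F_s=pG_s+(1-p)H_s,\qquad \hF=\frac nN\hG+\frac mN\hH .
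\]
The rank of $s(\bX_i)$ among the pooled scores is $N\hF(s(\bX_i))$.

\begin{definition}{\sc (Empirical and true criteria)}
For a nondecreasing score-generating function $\phi:[0,1]\to\R$ and a scoring function $s$,
\[
\hW(s)=\sum_{i=1}^n\phi\left(\frac{N}{N+1}\hF(s(\bX_i))\right),
\qquad W_\phi(s)=\int\phi\circ F_s\,dG_s .
\]
\end{definition}

The choice $\phi(u)=u$ gives the Wilcoxon statistic, an affine transform of the empirical AUC. The choices $\phi(u)=u^q$ and $\phi(u)=u\,\I\{u\geq u_0\}$ emphasize the top of the list.

\subsection{VC Classes of Scoring Functions}

The VC dimension of a class of sets is the largest size of a finite set that it shatters. For classes of functions, two notions are in use, see \cite[Section 2.6]{vdVW96}.

\begin{definition}{\sc (Level sets and subgraphs)}
Let $\V\geq1$. A class $\cS_0$ is \emph{VC major} of dimension at most $\V$ if the level sets $\{z:s(z)>t\}$, for $s\in\cS_0$ and $t\in\R$, form a class of VC dimension at most $\V$. It is \emph{VC subgraph} of dimension at most $\V$ if the same holds for the sets $\{(z,t):s(z)>t\}$, $s\in\cS_0$.
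\end{definition}

A subset of a $d$-dimensional vector space of functions has both properties, with $\V=d+1$. This covers the linear and quadratic scoring functions used in \cite{CLV21}. In general the two notions differ, see \cite{Dud87}. The first, like the ranks, is unaffected when each $s$ undergoes its own strictly increasing transform.

\section{Concentration Inequalities for Rank Processes}\label{sec:conc}

The aim of this section is to bound the maximal deviation
\[
\Delta=\sup_{s\in\cS_0}\left|\frac1n\hW(s)-W_\phi(s)\right|
\]
under the following assumptions.

\begin{hyp}\label{hyp:phi}
The function $\phi$ is nondecreasing and $L$-Lipschitz on $[0,1]$, with $L>0$.
\end{hyp}

\begin{hyp}\label{hyp:vc}
The class $\cS_0$ is VC major of dimension at most $\V$.
\end{hyp}

Every nondecreasing $\mathcal{C}^2$ function satisfies Assumption~\ref{hyp:phi}. Assumption~\ref{hyp:vc} is the complexity assumption of \cite{CLV21} in the form in which it is used there: Appendix B.1 of that paper applies the VC inequality, with dimension $\V$, to the level sets as both $s$ and $t$ vary. The other possible reading is settled in Proposition~\ref{prop:subgraph}. Nothing is assumed about $G$ and $H$, and ties are allowed.

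\medskip
\noindent{\bf Comparison with Kolmogorov distances.} Define
\[
D_X=\sup_{s\in\cS_0,\;t\in\R}\left|\hG(t)-G_s(t)\right|,\qquad
D_Y=\sup_{s\in\cS_0,\;t\in\R}\left|\hH(t)-H_s(t)\right|.
\]

\begin{proposition}\label{prop:det}
Under Assumption~\ref{hyp:phi}, for any class $\cS_0$ and every realization of the samples,
\begin{equation}\label{eq:det}
\Delta\leq L\left(2D_X+\frac mN D_Y+\frac2N\right).
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{pf:det}. Notice the weight $m/N$, which prevents a small negative sample from spoiling the bound. Since $D_X$ and $D_Y$ are suprema of ordinary empirical processes, the theorem below follows at once, see Appendix~\ref{pf:main}. Here $c$ is the universal constant of the VC inequality, recalled in Lemma~\ref{lem:vc}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{hyp:phi} and~\ref{hyp:vc} hold. For all $x\geq0$, with probability at least $1-2e^{-2x^2}$,
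\begin{equation}\label{eq:main}
\Delta\leq\frac{4L\,(c\sqrt{\V}+1+x)}{\sqrt{pN}} .
\end{equation}
Consequently, \eqref{eq:target} holds for all $C_4>0$ and all $t\geq C_1/\sqrt{pN}$, with
\[
C_1=\max\{24,\;8L(c\sqrt{\V}+1)\},\qquad C_2=\max\{24,\;3L\}.
\]
\end{theorem}

\noindent{\bf The role of the complexity assumption.} For the definition of a VC class, \cite{CLV21} refers to subgraph classes, and its appendix considers bounded ones. The next result, proved in Appendix~\ref{pf:subgraph}, shows that \eqref{eq:target} cannot hold as stated in that sense, and gives the corrected statement. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:subgraph}
\begin{itemize}
\item[(i)] Let $\phi(u)=u$. There exist $G=H$ and a VC subgraph class $\cS_0$ of dimension $1$, whose score densities are translates of one compactly supported $\mathcal{C}^\infty$ density, such that $\Delta\geq(1-p)/3$ almost surely, for all $p$ and $N$. Given $p$ and $N$, the same inequality holds with probability at least $1/2$ for some finite, uniformly bounded subclass.
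\item[(ii)] Let Assumption~\ref{hyp:phi} hold, and let $\cS_0$ be VC subgraph of dimension at most $\V$. Suppose that every $s\in\cS_0$ takes values in $[-B,B]$, and that $G_s$ and $H_s$ have densities bounded by $M$. Then the conclusions of Theorem~\ref{thm:main} hold with $8MBL$ in place of $L$.
\end{itemize}
\end{proposition}

Taking $p=1/2$, $t=1/8$ and $N$ large in (i) contradicts \eqref{eq:target} for any constants depending only on $\phi$ and $\V$, even among bounded classes. The dependence on $MB$ in (ii) therefore cannot be removed altogether.

\begin{remark}\label{rk:nonsmooth}{\sc (Discontinuous score-generating functions)}
Remark 2 of \cite{CLV21} anticipates a much more technical analysis for non-smooth $\phi$. The present argument needs only a few more lines, given in Appendix~\ref{pf:nonsmooth}. Let Assumption~\ref{hyp:vc} hold, let every $F_s$ be continuous, and let $\phi:[0,1]\to\R$ be any nondecreasing function. Then, for all $x\geq0$, with probability at least $1-2e^{-2x^2}$,
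\begin{equation}\label{eq:nonsmooth}
\Delta\leq\frac{3\,(\phi(1)-\phi(0))\,(c\sqrt{\V}+1+x)}{p\sqrt N}.
\end{equation}
This applies to the local AUC without smoothing.
\end{remark}

\section{Performance of Empirical Maximizers}\label{sec:max}

Let $\hat s$ maximize $\hW$ over $\cS_0$, and let $W_\phi^*$ be the supremum of $W_\phi$ over all scoring functions. Since $W_\phi(s)-W_\phi(\hat s)\leq2\Delta$ for every $s\in\cS_0$, inequality \eqref{eq:main} yields the learning rate of \cite{CLV21}, with no further condition on the sample size or the confidence level.

\begin{corollary}
Under Assumptions~\ref{hyp:phi} and~\ref{hyp:vc}, for any $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
W_\phi^*-W_\phi(\hat s)\leq\frac{8L}{\sqrt{pN}}\left(c\sqrt{\V}+1+\sqrt{\frac{\log(2/\delta)}{2}}\right)
+\left(W_\phi^*-\sup_{s\in\cS_0}W_\phi(s)\right).
\]
\end{corollary}

\section{Conclusion}

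At the scale $1/\sqrt{pN}$, a two-sample rank process is controlled by the empirical distribution functions of the scores, and its concentration is a direct consequence of the VC inequality. The argument does not recover the linear expansion of \cite[Proposition 4]{CLV21}. That finer result remains the natural tool for limit laws and variance-dependent bounds, but \eqref{eq:target} does not need it.

\appendix

\section{Preliminary Results}

We use two textbook facts about independent observations. For the first, see \cite[Section 3]{BBL05} or \cite[Theorem 8.3.23]{Ver18}. The second is the bounded differences inequality \cite{McD89}.

\begin{lemma}\label{lem:vc}
Let $Z_1,\ldots,Z_k$ be i.i.d.\ with distribution $P$ and empirical measure $P_k$.
\begin{itemize}
\item[(a)] There is a universal constant $c$ such that, for any class $\mathcal{A}$ of measurable sets of VC dimension at most $\V$, $\V\geq1$, we have
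$\E\sup_{A\in\mathcal{A}}|P_k(A)-P(A)|\leq c\sqrt{\V/k}$.
\item[(b)] If a function $D$ of $Z_1,\ldots,Z_k$ changes by at most $1/k$ when one argument is changed, then $\PP\{D>\E D+x/\sqrt k\}\leq e^{-2x^2}$ for all $x\geq0$.
\end{itemize}
\end{lemma}

\section{Technical Proofs}

\subsection{Proof of Proposition~\ref{prop:det}}\label{pf:det}

Fix $s\in\cS_0$. We have
\begin{equation}\label{eq:mix}
\hF-F_s=\frac nN(\hG-G_s)+\frac mN(\hH-H_s)+\left(\frac nN-p\right)(G_s-H_s),
\end{equation}
and $|n/N-p|\leq1/N$. Multiplying $\hF$ by $N/(N+1)$ changes it by at most $1/N$, so
\begin{equation}\label{eq:ranks}
\sup_{t\in\R}\left|\frac N{N+1}\hF(t)-F_s(t)\right|\leq\varepsilon:=\frac nN D_X+\frac mN D_Y+\frac2N .
\end{equation}
Since $\phi$ is $L$-Lipschitz, $\hW(s)/n$ is therefore within $L\varepsilon$ of $\int\phi\circ F_s\,d\hG$.

Next, let $g:\R\to[\phi(0),\phi(1)]$ be nondecreasing. Each set $\{g>y\}$ is empty, $\R$, or a half-line, so its masses under $\hG$ and $G_s$ differ by at most $D_X$ (take left limits for a closed half-line). Hence
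\begin{equation}\label{eq:mono}
\left|\int g\,d\hG-\int g\,dG_s\right|
=\left|\int_{\phi(0)}^{\phi(1)}(\hG-G_s)\{g>y\}\,dy\right|\leq(\phi(1)-\phi(0))\,D_X .
\end{equation}
With $g=\phi\circ F_s$, this shows that $\int\phi\circ F_s\,d\hG$ is within $LD_X$ of $W_\phi(s)$. Thus $\Delta\leq L(\varepsilon+D_X)$, which implies \eqref{eq:det}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Set $a=c\sqrt{\V}+x$. Changing one observation changes $D_X$ by at most $1/n$, and $D_Y$ by at most $1/m$. By Lemma~\ref{lem:vc} applied to the level sets, with probability at least $1-2e^{-2x^2}$,
\begin{equation}\label{eq:event}
D_X\leq a/\sqrt n\quad\text{and}\quad D_Y\leq a/\sqrt m .
\end{equation}
On this event, since $n\geq pN/2$ and $m\leq N$, inequality \eqref{eq:det} gives
\[
\Delta\leq L\left(\frac{2\sqrt2\,a}{\sqrt{pN}}+\frac a{\sqrt N}+\frac2N\right)\leq\frac{4L(a+1)}{\sqrt{pN}},
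\]
which is \eqref{eq:main}.

For $t\geq C_1/\sqrt{pN}$, take $x=t\sqrt{pN}/(8L)$. Then $x\geq c\sqrt{\V}+1$, so the right-hand side of \eqref{eq:main} is at most $t$, and
\[
\PP\{\Delta>t\}\leq2\exp\left(-\frac{pNt^2}{32L^2}\right).
\]
This implies \eqref{eq:target}, because $\log(1+u)\leq u$ gives $C_3\leq1/(4C_2^2)\leq1/(36L^2)$ for every $C_4>0$. \qed

\subsection{Proof of Proposition~\ref{prop:subgraph}}\label{pf:subgraph}

\noindent{\bf Assertion (i).} We use the familiar fact that functions with disjoint, ordered ranges have nested subgraphs. Let $G=H$ be the uniform distribution on $\Z=[0,1)$. Let $f$ be a $\mathcal{C}^\infty$ density on $\R$ that is positive on $(0,1)$ and zero elsewhere, and let $Q:[0,1)\to[0,1)$ be the inverse of its distribution function. Enumerate as $T_1,T_2,\ldots$ the maps of $[0,1)$ that, for some $r\geq1$, permute the intervals $[j2^{-r},(j+1)2^{-r})$ by translations. Let $\cS_0$ consist of the functions
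\[
s_k=k+Q\circ T_k,\qquad k\geq1 .
\]
Since $s_k$ takes values in $[k,k+1)$, the subgraphs are nested and shatter no pair of points. Since $T_k$ preserves $G$, the scores have density $f(\cdot-k)$, and $W_\phi(s_k)=1/2$.

Almost surely the $N$ observations are distinct, and so lie in distinct dyadic intervals when $r$ is large. Some $s_k$ then ranks every $\bX_i$ above every $\bY_j$. For this $k$,
\[
\frac1n\hW(s_k)-W_\phi(s_k)=\frac{m+(n+1)/2}{N+1}-\frac12=\frac m{2(N+1)}\geq\frac{1-p}3,
\]
as $m\geq(1-p)N$ and $N\geq2$. The probability that such a $k$ exists in $\{1,\ldots,K\}$ tends to $1$ as $K\to\infty$, which gives the last claim.

\medskip
\noindent{\bf Assertion (ii).} We replace the supremum over thresholds by an average. Set
\[
D_X'=\frac1{2B}\int_{-B}^B\sup_{s\in\cS_0}\left|\hG(t)-G_s(t)\right|dt,
\]
and define $D_Y'$ likewise. For fixed $t$, the sets $\{s>t\}$ are sections of the subgraphs, so they have VC dimension at most $\V$. Lemma~\ref{lem:vc}(a) and Fubini's theorem give $\E D_X'\leq c\sqrt{\V/n}$ and $\E D_Y'\leq c\sqrt{\V/m}$. By Lemma~\ref{lem:vc}(b), \eqref{eq:event} holds for $D_X'$ and $D_Y'$ with the same probability as before. In view of Appendix~\ref{pf:main}, it is enough to prove that
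\begin{equation}\label{eq:det2}
\Delta\leq8MBL\left(2D_X'+\frac mN D_Y'+\frac2N\right).
\end{equation}

Fix $s$ and the data. From now on, $\PP$ and $\E$ refer only to two independent variables $U,U'$, uniform on $(0,1)$. Using quantile functions, define
\[
\xi=G_s^{-1}(U),\quad\hat\xi=\hG^{-1}(U),\quad\zeta=F_s^{-1}(U'),\quad\hat\zeta=\hF^{-1}(U').
\]
Then $F_s(\xi)=\PP\{\zeta\leq\xi\mid U\}$ and $\hF(\hat\xi)=\PP\{\hat\zeta\leq\hat\xi\mid U\}$. Let $\mathcal{E}$ be the event that exactly one of $\zeta\leq\xi$ and $\hat\zeta\leq\hat\xi$ holds. The Lipschitz property gives
\[
\left|\frac1n\hW(s)-W_\phi(s)\right|\leq\frac LN+L\,\E\left|\hF(\hat\xi)-F_s(\xi)\right|\leq\frac LN+L\,\PP(\mathcal{E}).
\]
On $\mathcal{E}$ we have $|\zeta-\xi|\leq|\xi-\hat\xi|+|\zeta-\hat\zeta|$, so either $|\zeta-\xi|\leq2|\xi-\hat\xi|$ or $|\zeta-\xi|\leq2|\zeta-\hat\zeta|$. Condition on $U$ for the first event and on $U'$ for the second. As $\zeta$ and $\xi$ have densities bounded by $M$,
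\[
\PP(\mathcal{E})\leq4M\left(\E|\xi-\hat\xi|+\E|\zeta-\hat\zeta|\right)
=4M\int_{-B}^B\left(|\hG-G_s|+|\hF-F_s|\right)dt .
\]
The equality holds because the area between two distribution functions equals the area between their inverses. By \eqref{eq:mix}, the last integral is at most $2B(2D_X'+(m/N)D_Y'+1/N)$. Finally $2MB\geq1$, because a density on $[-B,B]$ integrates to one, and \eqref{eq:det2} follows. \qed

\subsection{Proof of Inequality~\eqref{eq:nonsmooth}}\label{pf:nonsmooth}

Set $\omega=\phi(1)-\phi(0)$, and extend $\phi$ to $\R$ by the values $\phi(0)$ and $\phi(1)$. By monotonicity, \eqref{eq:ranks} and \eqref{eq:mono},
\[
\frac1n\hW(s)\leq\int\phi(F_s+\varepsilon)\,d\hG\leq\int\phi(F_s+\varepsilon)\,dG_s+\omega D_X .
\]
As measures, $G_s\leq F_s/p$. Since $F_s$ is continuous, it follows that
\[
\int\left(\phi(F_s+\varepsilon)-\phi(F_s)\right)dG_s\leq\frac1p\int_0^1\left(\phi(u+\varepsilon)-\phi(u)\right)du\leq\frac{\omega\varepsilon}p .
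\]
The same argument with $-\varepsilon$ gives the lower bound, so $\Delta\leq\omega(D_X+\varepsilon/p)$. On the event \eqref{eq:event}, we have $D_X\leq\sqrt2\,a/\sqrt{pN}$ and $\varepsilon\leq(\sqrt2\,a+2)/\sqrt N$, which yields \eqref{eq:nonsmooth}. \qed

\end{document}
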